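# Short proofs for teaching erasing pattern languages of bounded variable frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao proved that bounded variable frequency makes erasing pattern languages identifiable from finitely many labelled examples. This holds for $m$-regular patterns over an infinite alphabet and for $m$-quasi-regular patterns over every alphabet. We give short, self-contained proofs with bounds at least as good. The $m$-regular case follows from the fact that pairwise intersecting intervals have a common point. For fixed $m$ and patterns of length $n$, this also lowers the number of examples from $n^{O(n)}$ to $O(n^{4m})$. We also give short proofs of Gao's theorems on shuffle ideals and non-cross patterns.

## 1. Results

### Definitions

Let $\Sigma$ be an alphabet of size $z\le\infty$. A *pattern* is a nonempty string of variables and constants, the constants being letters of $\Sigma$. Morphisms fix constants and may erase variables. The language $L(\pi)$ consists of all morphic images of $\pi$ in $\Sigma^*$. Erasing a variable $x$ gives $\pi-x$, and erasing all variables gives $\pi(\varepsilon)$. We allow the empty string in intermediate steps.

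A set of words, labelled by membership in $L(\pi)$, *teaches* $\pi$ in a class $\mathcal C$ if every pattern of $\mathcal C$ consistent with the labels generates $L(\pi)$. The least size of such a set is $\mathrm{TD}(\pi,\mathcal C)$, and its supremum over $\pi\in\mathcal C$ is $\mathrm{TD}(\mathcal C)$. The preference-based dimension $\mathrm{PBTD}(\mathcal C)$ is defined likewise, except that one first chooses an optimal strict partial order on the languages and need not exclude languages below the target.

We use four classes.

- $\mathcal M_m$ (*$m$-regular*): every variable occurs at most $m$ times.
- $\mathcal M_m^+$: at most one variable occurs more than $m$ times.
- $\mathcal Q_m$ (*$m$-quasi-regular*): every variable occurs exactly $m$ times.
- $\mathcal N_m$ (*non-cross*): patterns $x_1^{n_1}\cdots x_k^{n_k}$ with $1\le n_i\le m$.

The *shuffle ideal* of $a_1\cdots a_c$ is the set of words containing it as a subsequence. It is the language of the *simple block-regular* pattern $x_0a_1x_1\cdots a_cx_c$.

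Throughout, the target $\pi$ has length $n$, has $k$ distinct variables, and has constant part $u=\pi(\varepsilon)=a_1\cdots a_c$.

### The main theorems

The central result of Gao [1] is that bounded frequency yields finite teaching sets. It is stated there as Theorems 20 and 10. We prove both, in the following forms.

**Theorem A.** Let $m\ge1$.

1. Let $\pi\in\mathcal M_m$, and suppose that at least $k+4$ letters of $\Sigma$ do not occur in $\pi$, as is the case when $z=\infty$. Then
$$\mathrm{TD}(\pi,\mathcal M_m)\le\min\{(n+5)^{n+4m},\ 2(n+4m+1)^{4m}\}.$$
2. If $z=1$, then $\mathrm{TD}(\mathcal M_m)\le 2m+1$.
3. Let $\pi\in\mathcal M_m^+$. If $z\ge4$ and $\mathrm{TD}(\pi,\mathcal M_m^+)<\infty$, then $L(\pi)$ is a shuffle ideal or is generated by no $m$-regular pattern. If $z=\infty$, the converse holds.

In part 3, Gao writes "$\pi$ contains a variable that occurs more than $m$ times" and identifies equivalent patterns. The condition must be read as above: for example, $(xyy)^2$ and $x^2$ generate the same language.

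**Theorem B.** Let $m\ge1$. If $z=1$, then $\mathrm{TD}(\mathcal Q_m)=3$. If $z\ge2$ and $\pi\in\mathcal Q_m$, then
$$\mathrm{TD}(\pi,\mathcal Q_m)\le 2^c+d(c+dm)^{dm},$$
where $d=2k+c+m+2$ if $k\ge1$, and $d=1$ if $k=0$.

We also reprove Gao's Theorem 4, which has the longest proof in [1], and his Theorem 14.

**Theorem C.** Over every alphabet, three examples teach any simple block-regular pattern in $\mathcal M_1$. Three is optimal.

**Theorem D.** The class $\mathcal N_1$ has $\mathrm{TD}=\mathrm{PBTD}=0$. Let $m\ge2$. If $z=1$, both dimensions of $\mathcal N_m$ are $\Theta(m)$. If $z\ge2$, then $\mathrm{PBTD}(\mathcal N_m)=\mathrm{PBTD}(\mathcal N_\infty)=1$ and
$$\max_{t\le m}\omega(t)\le\mathrm{TD}(\mathcal N_m)\le2+P(m-1).$$
Here $\omega(t)$ counts the distinct prime factors of $t$, and $P(t)$ counts the prime powers up to $t$.

### Previous results and what is new

Bayeh, Gao and Zilles [2] showed that, without a frequency bound and with $z\ge4$, only shuffle ideals have finite teaching sets. Under a frequency bound, the only earlier proofs and the best earlier bounds that I know are Gao's [1].

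- For A(1), with $z=\infty$ and $k\ge1$, he obtains $O((D+1)^D)$, where $D=(4mk+n+2)m$.
- For A(2), he obtains $2^m+m+1$.
- For B, he obtains $O(2^c+D'(c+D'm)^{D'm})$, where $D'=\max\{(2n-c)/m,\ 1+(c+m+4)k\}$.

Our bounds imply these, since $D\ge n+4m$ and $D'\ge d$. The polynomial bound in A(1), its extension to large finite alphabets, and the linear bound in A(2) go beyond [1]. Some alphabet hypothesis is necessary in A(1), by [1, Theorem 21].

The proofs are simplified as follows.

- **Theorem A.** Gao uses an inclusion theorem of Ohlebusch and Ukkonen, a structure lemma for succinct patterns, and a long case analysis that lifts a morphism from specially chosen variables [1, Theorem 17, Lemmas 18–19]. We keep his idea of viewing a competing pattern as the target with variables inserted. One interval argument then shows that it suffices to test four inserted variables at a time.
- **Theorem B.** We keep Gao's minimal counterexample and his idea of coding variables by long runs. We code *adjacent pairs* of variables, which turns his Lemma 9 into a count of endpoints. The same count replaces his appeal to Mitchell's tell-tale theorem [3].
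- **Theorem C.** Two walks in opposite directions around a cycle replace several pages of cases.
- **Theorem D and necessity in A(3).** These follow Gao's plan. In D, ordering the blocks of Reidenbach's test words [4] by decreasing length removes the case analysis from the key lemma.

No result about pattern languages is assumed.

### Four elementary facts

**(F1)** If $\sigma=h(\pi)$ for a morphism $h$, then $L(\sigma)\subseteq L(\pi)$.

**(F2)** The positive example $u$, together with its proper subsequences as negative examples, forces $\tau(\varepsilon)=u$ for every consistent $\tau$. Indeed, $\tau(\varepsilon)$ lies in $L(\tau)$ and is a subsequence of $u$. This uses at most $2^c$ examples.

**(F3)** Insert words into the $c+1$ gaps of $u$, each avoiding the letters of $u$ adjacent to its gap. Then $u$ embeds in the result as a subsequence in only one way, because its leftmost and rightmost embeddings coincide.

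**(F4)** Suppose $L(\pi)$ is infinite and omits $\varepsilon$, and $\mathcal C$ contains all constant patterns and a pattern whose language properly contains $L(\pi)$. Then $\mathrm{TD}(\pi,\mathcal C)\ge3$. Two positive examples are needed to exclude the constant patterns, and a negative one to exclude the larger language.

## 2. Proof of Theorem A

### A four-letter lemma

Write $w|_S$ for the word obtained from $w$ by deleting all letters outside $S$. A word is determined by its projections to sets of at most two letters: consider the first position where two words differ.

**Lemma 1.** Let $E$ be a finite system of word equations of the form $r_a\ell_b=w$. Here the $r_a$ and the $\ell_b$ are two disjoint families of unknowns, and the right sides are given words. Let $E_S$ be the system with each right side $w$ replaced by $w|_S$. If $E_S$ is solvable whenever $|S|\le4$, then $E$ is solvable.

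*Proof.* View the equations as edges of a bipartite multigraph on the unknowns. We may assume it is connected. Fix one equation $r_0\ell_0=w_0$.

For two solutions $(r,\ell)$ and $(r',\ell')$ of $E_S$, each edge gives $r_a\ell_b=r'_a\ell'_b$, and hence
$$r'_a=r_av\iff \ell_b=v\ell'_b .$$
So if $r'_0=r_0v$, connectivity gives these equalities for all $a$ and $b$. Taking $v=\varepsilon$ shows that a solution is determined by $r_0$. Moreover, each factorization $v=v_1v_2$ gives an intermediate solution $(r_av_1,\ v_2\ell'_b)$. Therefore
$$I_S=\{\text{prefixes }p\text{ of }w_0:\ E_S\text{ has a solution with }r_0=p|_S\}$$
is an interval in the chain of prefixes of $w_0$.

For $|S|,|S'|\le2$ we have $I_S\cap I_{S'}\supseteq I_{S\cup S'}\ne\emptyset$. Hence the intervals $I_S$ with $|S|\le2$ have a common point $p$, namely their largest left endpoint. For each such $S$, take the solution with $r_0=p|_S$. By uniqueness, the solution for $\{y,y'\}$ projects to the solution for $\{y\}$.

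In every right side, colour an occurrence of $y$ red if the solution for $\{y\}$ puts it in the first factor, and blue otherwise. The solutions for pairs show that no blue occurrence precedes a red one. They also show that the red prefixes of all equations containing $r_a$ have the same projections to pairs, so these prefixes are equal. The same holds for the blue suffixes of all equations containing $\ell_b$. These words solve $E$. ∎

### Proof of A(1)

Erase variables from $\pi$ for as long as this preserves its language. This only decreases $n$ and $k$. We then have the following standard property (cf. [5]):

$$f(\pi)=\pi\ \Longrightarrow\ f(x)=x\text{ for every variable }x\text{ of }\pi.\tag{1}$$

Indeed, if $f$ erased $x$, then $f(\pi-x)=\pi$, so $L(\pi-x)=L(\pi)$. Thus $f$ erases nothing in $\pi$, and comparing lengths gives (1).

**The sample.** Take the constants of $\pi$ and $k+4$ fresh letters. Label all words of length at most $n+4m$ over this alphabet. There are at most $(n+5)^{n+4m}$ of them. Use $k$ fresh letters as codes for the variables of $\pi$, leaving four spare letters.

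Let $\tau\in\mathcal M_m$ be consistent with the sample, with variables disjoint from those of $\pi$. Since $u\in L(\tau)$, no fresh letter occurs in $\tau$. The coded copy of $\pi$ lies in $L(\tau)$, so decoding gives a morphism $g$ with
$$g(\tau)=\pi.\tag{2}$$
Thus $L(\pi)\subseteq L(\tau)$. It remains to show that $\tau$ is a morphic image of $\pi$.

Let $g$ fix the variables of $\pi$. For a set $S$ of at most four variables of $\tau$, obtain $\tau_S$ from $\tau$ by applying $g$ to the variables outside $S$. Then $g(\tau_S)=\pi$ and $|\tau_S|\le n+4m$. Code $S$ by spare letters. The coded $\tau_S$ lies in $L(\tau)$ and in the sample, hence in $L(\pi)$. Decoding and applying (1) gives a morphism $h_S$ with
$$h_S(\pi)=\tau_S,\qquad g(h_S(x))=x\ \text{ for every variable }x\text{ of }\pi.\tag{3}$$

**Variables that $g$ keeps.** Let $g(v)\ne\varepsilon$ and $S=\{v\}$. Then $g$ erases nothing in $\tau_S$, so (3) gives $h_S(x)\in\{x,v\}$ for every $x$. Since $v$ occurs in $\tau_S$, some $x$ has $h_S(x)=v$. For this $x$ we have $g(v)=x$, and $x$ does not occur in $\tau_S$. So no other variable of $\tau$ maps to $x$.

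Thus $g$ merely renames the variables that it keeps. Writing $\pi=p_1\cdots p_n$, we may assume
$$\tau=w_0p_1w_1\cdots p_nw_n,$$
where the $w_i$ are words over the set $Y$ of erased variables.

**Variables that $g$ erases.** Put $p_0=p_{n+1}=\#$, a new symbol, and consider the system
$$r_{p_i}\ell_{p_{i+1}}=w_i\quad(0\le i\le n),\qquad r_a\ell_a=\varepsilon\quad(a=\#\text{ or }a\text{ a constant of }\pi).$$
Its solutions correspond exactly to the morphisms $x\mapsto\ell_x\,x\,r_x$, with $\ell_x,r_x\in Y^*$, that send $\pi$ to $\tau$. For $S\subseteq Y$ with $|S|\le4$, (3) says that $h_S$ has this form and solves the system projected to $S$. By Lemma 1 the whole system is solvable. Hence $\tau$ is an image of $\pi$, and $L(\tau)=L(\pi)$.

**The polynomial bound.** Apart from $u$, the proof used only two kinds of words, both obtained from the coded $\pi$.

- Replace between $1$ and $m$ occurrences of one nonempty factor by the first spare letter. The factor's length and the starting positions give at most $n^{m+1}$ choices.
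- Insert each spare letter at most $m$ times. The positions of these letters give at most $(n+4m+1)^{4m}$ choices.

So at most $2(n+4m+1)^{4m}$ examples suffice. ∎

### Proof of A(2)

Over $\{0\}$, the lengths of the words of $L(\pi)$ form the set $c+H$, where $H$ is the additive monoid generated by the variable frequencies. Label all $0^j$ with $|j-c|\le m$. A consistent pattern has length set $c'+H'$ with $c'\le c$. If $c'<c$, subtracting one generator of $H'$ from a representation of $c$ gives a length in $[c-m,c)$, which is labelled negative. So $c'=c$. Now $H$ and $H'$ agree on $[1,m]$, which contains their generators, so $H=H'$. ∎

### Proof of A(3)

*Sufficiency.* Let $z=\infty$. The derivation of (2) used two positive examples and no frequency bound. If $L(\pi)$ is a shuffle ideal, these examples force $L(\pi)\subseteq L(\tau)$, and (F2) forces the reverse inclusion.

Suppose instead that no $m$-regular pattern generates $L(\pi)$, so that $n>m$. Use the sample above for $\mathcal M_n$, and let $\tau\in\mathcal M_m^+$ be consistent with it. If a variable $y$ occurs more than $n$ times in $\tau$, the morphism in (2) erases it. Then $L(\pi)\subseteq L(\tau-y)\subseteq L(\tau)$. So the $m$-regular pattern $\tau-y$ is consistent and generates $L(\pi)$, a contradiction. Hence $\tau\in\mathcal M_n$, and $L(\tau)=L(\pi)$.

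*Necessity.* Let $z\ge4$, and let $\pi=V_0a_1V_1\cdots a_cV_c$ be $m$-regular, where the $V_i$ are possibly empty strings of variables. Suppose $L(\pi)$ is not a shuffle ideal. Then some $V_i$ contains no variable that occurs just once in $\pi$. Let $V$ be the projection of $V_i$ to the variables occurring only in $V_i$, and put $t=|V|$.

Given a finite sample, take $s\ge1$ larger than the length of each of its words, and a new variable $y$. Form $\tau$ from $\pi$ by inserting $y^{s+j}$ after the $j$th symbol of $V$, for $1\le j\le t$. If $t=0$, insert $y^s$ into $V_i$ instead. Then $\tau\in\mathcal M_m^+$ is consistent with the sample.

Choose distinct letters $0,1$ different from the constants adjacent to $V_i$. The language $L(\tau)$ contains $a_1\cdots a_i\,\gamma\,a_{i+1}\cdots a_c$, where $\gamma=10^{s+1}\cdots10^{s+t}$, or $\gamma=0^s$ if $t=0$. If this word were in $L(\pi)$, (F3) would give $\gamma=h(V)$ for some $h$. This is impossible for $t=0$.

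For $t>0$, the $t$ factors $10^{s+j}1$ ($1\le j<t$) and $10^{s+t}$ each occur once in $\gamma$, and they have disjoint interiors. Every variable of $V$ is repeated, so none of these factors lies within the image of one variable occurrence. Each therefore has in its interior one of the $t-1$ boundaries between consecutive images. This is impossible, so $L(\tau)\ne L(\pi)$. ∎

## 3. Proof of Theorem B

If $z=1$, the languages are $\{0^c\}$ and $0^c(0^m)^*$. The labels of $0^c$, $0^{c+m}$ and, if $c\ge m$, $0^{c-m}$ determine the language. The lower bound is (F4) for $0^mx^m$.

Now let $0,1\in\Sigma$. Call $\sigma\in\mathcal Q_m$ *reduced* if every factor consisting of two variables occurs fewer than $m$ times. If $xx'$ occurs $m$ times, then $x\ne x'$, and $x\mapsto xx'$ sends $\sigma-x'$ to $\sigma$. So erasing $x'$ preserves the language.

**Lemma 2.** Let $\sigma\in\mathcal Q_m$ be reduced, with $\sigma(\varepsilon)=u$. If $L(\sigma-y)\subseteq L(\pi)$ for some variable $y$, then $\sigma$ has at most $d$ variables.

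*Proof.* If $k=0$, then $\sigma-y$ has no variable and we are done. Otherwise, let $x_1,\dots,x_t$ be the variables of $\sigma-y$. Call $x_i$ *plain* if each of its occurrences in $\sigma$ immediately follows one of $x_1,\dots,x_t$. At most $1+c+m$ of the $x_i$ are not plain, since such a variable comes first, follows a constant, or follows $y$.

Fix $M>|\sigma|$, and obtain $w$ from $\sigma$ by the substitution
$$y\mapsto\varepsilon,\qquad x_i\mapsto 1^{iM^2}\,0\,1^{iM}.$$
By hypothesis, $w=h(\pi)$ for some $h$. Each occurrence of a plain variable $x_i$, preceded by $x_j$ say, gives a *window* $0\,1^{iM^2+jM}\,0$ in $w$. Different windows have disjoint interiors.

Every maximal run of ones in $w$ consists of at most one tail $1^{jM}$, at most $c$ constants, and at most one head $1^{iM^2}$. Its length in base $M$ identifies these parts. So the word forming a window occurs in $w$ exactly as often as $x_jx_i$ occurs in $\sigma$, which is fewer than $m$ times.

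Each variable of $\pi$ occurs $m$ times, so no window lies within the $h$-image of a variable occurrence. But each window overlaps such an image, being longer than $c$. Thus each window has in its interior one of the $2km$ endpoints of these images.

There are therefore at most $2km$ windows, and at most $2k$ plain variables. Counting $y$, the total is at most $2k+c+m+2$. ∎

**The sample.** Take the examples of (F2). Next, consider every $\sigma\in\mathcal Q_m$ with constant part $u$, at most $d$ variables, and $L(\sigma)\ne L(\pi)$. For each, add one word distinguishing the two languages, chosen from $L(\sigma)\setminus L(\pi)$ whenever possible.

Up to renaming, a pattern with constant part $u$ and $t$ variables is specified by the positions of its $tm$ variable occurrences. This gives at most $(c+tm)^{tm}$ choices. Summing over $0\le t\le d$ and omitting $\pi$ itself gives the stated bound.

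Let $\tau\in\mathcal Q_m$ be consistent with the sample. Then $\tau(\varepsilon)=u$, and we may assume $\tau$ is reduced.

Suppose $L(\tau)\not\subseteq L(\pi)$. Erase variables for as long as this non-inclusion persists. The resulting $\sigma$ is reduced and has a variable $y$, and $L(\sigma-y)\subseteq L(\pi)$. By Lemma 2, the sample has a negative example in $L(\sigma)\subseteq L(\tau)$, a contradiction.

So $L(\tau)\subseteq L(\pi)$. Lemma 2 now shows that $\tau$ itself has at most $d$ variables. Consistency gives $L(\tau)=L(\pi)$. ∎

## 4. Proof of Theorem C

The lower bound is (F4) for $x_00x_1$. If $c=0$, the positive example $\varepsilon$ suffices. If $z=1$, use Theorem B with $m=1$.

Otherwise let $\Gamma=\Sigma$ if $\Sigma$ is finite. If it is infinite, let $\Gamma$ be a finite set of at least three letters that contains those of $u$. Identify $\Gamma$ with $\mathbb Z_q$.

**Two positive examples.** Form $w_1$ by filling each inner gap of $u$, counting *down* from $a_i$ to $a_{i+1}$ and making a full turn if they are equal. Prepend the letter $a_1+1$ and append the letter $a_c-1$. We choose $w_2$ so that

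$$\text{no common subsequence of }w_1\text{ and }w_2\text{ properly contains }u.\tag{4}$$

It suffices to check words obtained by inserting one letter into $u$. By (F3), that letter must come from the corresponding gap of $w_1$.

- If $q\ge3$, form $w_2$ by counting *up* from $a_i$ to $a_{i+1}$, inserting nothing between equal letters or at the ends. Corresponding gaps of $w_1$ and $w_2$ share no letter, so (F3) gives (4). Successive letters differ by $-1$ in $w_1$, and by $0$ or $1$ in $w_2$. Hence there is no common factor of length two.
- If $q=2$, let $w_2=a_1^2\cdots a_c^2$. Inserting into $u$ a letter from a gap of $w_1$ increases the number of runs, whereas $w_2$ has as many runs as $u$. This gives (4). Since $w_1$ alternates, the only possible common factors of length at least two are $01$ and $10$.

Suppose $\tau\in\mathcal M_1$ generates both words. Their first letters differ, as do their last letters, so $\tau$ begins and ends with a variable. Its constant factors are common factors of $w_1$ and $w_2$. Over a binary alphabet, $\Sigma^*01\Sigma^*=\Sigma^*0\Sigma^*1\Sigma^*$, and likewise for $10$. So in both cases $L(\tau)$ is the shuffle ideal of a common subsequence $v$ of $w_1$ and $w_2$.

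**One negative example.** We use the known description of the words that avoid a subsequence (cf. [6]). Let $F_i$ consist of $|w_1|$ copies of a word listing $\Gamma\setminus\{a_i\}$, and put
$$w_3=F_1a_1F_2a_2\cdots a_{c-1}F_c .$$
Greedy matching shows that $u$ is not a subsequence of $w_3$, so $w_3$ is a negative example.

If $u$ is not a subsequence of $v$, greedy matching gives $v=v_1a_1\cdots a_{j-1}v_j$, where $j\le c$ and each $v_i$ avoids $a_i$. Each $v_i$ is a subsequence of $F_i$, so $w_3\in L(\tau)$. Consistency with $w_3$ therefore forces $v$ to contain $u$, and (4) gives $v=u$. ∎

## 5. Proof of Theorem D

A non-cross pattern with an exponent $1$ generates $\Sigma^*$. This settles $m=1$. For every $m$, the positive example $0$ teaches this language.

**The case $z=1$.** The upper bounds follow from A(2). For the lower bound, let $t=\lfloor m/4\rfloor\ge1$. For each $B\subseteq[t,2t)$, the exponents $B\cup[2t,4t)$ generate the length set $\{0\}\cup B\cup[2t,\infty)$. Under any preference order, take a minimal member of this family. It must be distinguished from $t$ other members, each differing from it in a single word, and these words are distinct. So $t$ examples are needed.

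**The case $z\ge2$.** For positive integers $e_1,\dots,e_s$, put
$$W(e_1,\dots,e_s)=(10^s)^{e_1}(10^{s-1})^{e_2}\cdots(10)^{e_s}.$$
Call the words in parentheses *blocks* and the displayed powers *segments*.

Suppose a nonempty power $v^r$, with $r\ge2$, starts at the beginning of a block $B$. The second copy of $v$ starts with $1$, so the first consists of whole blocks and begins with $B$. The second copy then begins with $B$ too. Since block lengths never increase, $v$ is a power of $B$, and $v^r$ ends at a block boundary in the same segment.

Apply this from left to right. If $x_1^{n_1}\cdots x_k^{n_k}$, with all $n_i\ge2$, generates $W(e_1,\dots,e_s)$, then the segments use disjoint, ordered groups of variables. Each $e_j$ is a sum of multiples of the exponents in its group. Consequently:

- **(a)** $k\ge s$, and if $k=s$, then $n_i\mid e_i$ for all $i$.
- **(b)** If $q$ divides no $e_j$, then at least $s$ of the $n_i$ are not divisible by $q$.

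Conversely, the word is generated whenever there are indices $i_1<\dots<i_s$ with $n_{i_j}\mid e_j$.

*Preference-based teaching.* By (a), a language other than $\Sigma^*$ determines its exponents. Prefer fewer variables, then greater length, and put $\Sigma^*$ last. By (a), the positive example $W(n_1,\dots,n_k)$ suffices, even in $\mathcal N_\infty$. Zero examples cannot suffice for two different languages.

*Upper bound on TD.* Use the same positive example. Add $W(m!,\dots,m!)$ with $k+1$ entries, which is negative by (a). A consistent pattern then has exactly $k$ variables, with exponents $n_i'\ge2$ satisfying $n_i'\mid n_i$.

For each prime power $q\le m$, let $s_q$ count the indices $i$ with $q\nmid n_i$. Let $M_q$ be the least common multiple of the positive integers up to $m$ that are not divisible by $q$. Add $W(M_q,\dots,M_q)$ with $s_q+1$ entries. It is negative by (b), since $q\nmid M_q$.

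Consistency now allows at most $s_q$ indices with $q\nmid n_i'$. Since $n_i'\mid n_i$, it follows that $q\mid n_i$ implies $q\mid n_i'$. As this holds for all $q$, we get $n_i'=n_i$.

By Bertrand's postulate, there is a prime $q$ with $m/2<q\le m$. Its example can be omitted, since $q\mid n_i$ already forces $n_i=n_i'=q$. The total is at most $1+P(m)\le2+P(m-1)$.

*Lower bound on TD.* Let $t\le m$. For each prime $p\mid t$, the language $L(x^{t/p})$ properly contains $L(x^t)$. Any two of these languages intersect in $L(x^t)$, because every nonempty word is a power of a unique primitive word. So teaching $x^t$ requires $\omega(t)$ negative examples. ∎

## References

1. Z. Gao. The teaching complexity of erasing pattern languages with bounded variable frequency. arXiv:1905.07737, 2019. Theorem numbers refer to the arXiv version.
2. F. Bayeh, Z. Gao and S. Zilles. Erasing pattern languages distinguishable by a finite number of strings. *Proc. ALT 2017*, PMLR 76, 72–108.
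3. A. R. Mitchell. Learnability of a subclass of extended pattern languages. *Proc. COLT 1998*, 64–71.
4. D. Reidenbach. A non-learnable class of E-pattern languages. *Theoretical Computer Science* 350 (2006), 91–102.
5. D. Reidenbach. Discontinuities in pattern inference. *Theoretical Computer Science* 397 (2008), 166–193.
6. J. Goubault-Larrecq, S. Halfon, P. Karandikar, K. Narayan Kumar and Ph. Schnoebelen. The ideal approach to computing closed subsets in well-quasi-ordering. arXiv:1904.10703, 2019. See Lemma 4.14 and Remark 4.15, which also credits Kabil and Pouzet.
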